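\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\opk}{\mathrm{op}K^\circ}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Td}{\mathrm{Td}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
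\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Operational Riemann-Roch without completion]{Grothendieck-Riemann-Roch without completion in the operational $K$-theory of stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute bivariant operational $K$-theory, with complex coefficients and without completing it, in terms of operational Chow groups. For separated representable morphisms of algebraic stacks with affine diagonal, of finite type over any field, we construct a Grothendieck transformation to the Chow theory of the cyclotomic inertia stacks. We prove that it is injective, determine its image, and give a Riemann-Roch formula. This extends a theorem of Anderson, Gonzales, and Payne on the completed theory for split tori in characteristic zero. As an application, the rational operational $K$-ring of such a stack is an inverse limit of rings $R(D)\otimes A^*(V)_\QQ$, with $D$ a diagonalizable group and $V$ an algebraic space. An example shows that representability cannot be dropped.
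\end{abstract}

\maketitle

\section{Introduction}

On a variety, the Riemann-Roch map from coherent sheaves to cycles forgets only torsion. In the presence of a group action it forgets much more: for a finite group acting on a point, it sends a representation to its dimension. Edidin and Graham identified the part that survives. The product of the rational equivariant Chow groups is the completion of equivariant $K$-theory at the augmentation ideal \cite{eg-rr}.

The bivariant theories of Fulton and MacPherson attach a group to each morphism, and so treat homology and cohomology of singular spaces together \cite{fm}. A \emph{Grothendieck transformation} is a map between two such theories that respects product, proper pushforward, and pullback. For a split torus $T$ over a field of characteristic zero, Anderson, Gonzales, and Payne lifted the theorem of Edidin and Graham to the operational $K$-theory of \cite{ap}. They obtained Grothendieck transformations
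\begin{equation}\label{e.agp}
 \opk_T(X\to Y)\to \mathrm{op}\hat K^\circ_T(X\to Y)_\QQ\xrightarrow{\ \sim\ }\hat A^*_T(X\to Y)_\QQ,
\end{equation}
with the formula $\ch([f]_K)=\td(T_f)\cdot[f]_A$ for lci morphisms \cite[Theorem~1.1]{agp}.

The first arrow in \eqref{e.agp} is in general neither injective nor surjective, even rationally. Our purpose is to compute the uncompleted group. We do so over any field, for any linear algebraic group, and for stacks that need not be global quotients.

Throughout, $k$ is an arbitrary field. A \emph{space} is a separated algebraic space of finite type over $k$. A \emph{stack} is an algebraic stack of finite type over $k$ with affine diagonal. \emph{Morphisms} of stacks are separated and representable, and we say \emph{map} when this is not assumed. The basic example is $[X/G]\to[Y/G]$, for an equivariant map of spaces and an affine group scheme $G$ of finite type.

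\subsection*{The Riemann-Roch isomorphism}
The cyclotomic inertia $I\cX=\coprod_{m\geq1}I_m\cX$ parametrizes a point of $\cX$ with an embedding of $\mu_m$ in its stabilizer \cite{agv}. Set
\[
 \hat A^*(I\cX\to I\cY)_\CC=\prod_{m,i}A^i(I_m\cX\to I_m\cY)_\CC .
\]
A vector bundle $E$ on $I_m\cX$ is a sum of weight spaces $E_a$, for $a\in\ZZ/m$. With $\zeta_m=\exp(2\pi\sqrt{-1}/m)$, put
\[
 \Ch(E)=\sum_a\zeta_m^a\,\ch(E_a),\qquad \Td(E)=\frac{\td(E_0)}{\Ch\big(\lambda_{-1}((E/E_0)^\vee)\big)} .
\]

To describe the image of $K$-theory we use \emph{charts}, by which we mean arbitrary morphisms $[Y/T]\to\cY$, with $T$ a split torus acting on a space $Y$. The pullback of $\cX$ to a chart has the form $[X/T]$. Let $M$ be the character lattice and $\TT=\Hom(M,\CC^\times)$. By means of $\zeta_m$, elements $g\in\TT$ of order $m$ correspond to embeddings $\mu_m\to T$, and we write $X^g$ for the fixed locus. Then $I[X/T]=\coprod_g[X^g/T]$. So a class $\alpha\in\hat A^*(I\cX\to I\cY)_\CC$ gives classes $\alpha_g\in\hat A_T^*(X^g\to Y^g)_\CC$, one for each $g$ of finite order. On the representation ring $R(T)$, the components of $\Ch$ are
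\[
 \ch_g(\ee^\lambda)=\lambda(g)\exp(\lambda).
\]
For a closed subgroup $H\subseteq T$, let $\HH\subseteq\TT$ be the subgroup with the same character group. Let $S_H\subseteq R(T)$ be the multiplicative set generated by the $1-\ee^\lambda$ with $\lambda$ nontrivial on $H$.

\begin{definition}\label{d.adm}
The class $\alpha$ is \emph{admissible} if, for every chart and every closed subgroup $H\subseteq T$ acting trivially on $Y$, there are $s\in S_H$, elements $r_j\in R(T)$, and homogeneous classes $b_j\in A^*_{T/H}(X^H\to Y)_\CC$, with degrees tending to infinity, such that
\begin{equation}\label{e.adm}
 \ch_g(s)\cdot\alpha_g=\iota_*\sum_j\ch_g(r_j)\cdot b_j
\end{equation}
for all $g\in\HH$ of finite order. Here $\iota\colon X^H\to X^g$ is the inclusion.
\end{definition}

This is a condition on Chow classes alone. It says that along each subgroup, $\alpha_g$ is a series in the functions $\lambda(g)\exp(\lambda)$, up to the denominators familiar from localization formulas.

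\begin{theorem}\label{t.main}
There is a Grothendieck transformation
\[
 \Ch\colon\opk(\cX\to\cY)_\CC\to\hat A^*(I\cX\to I\cY)_\CC
\]
which is an isomorphism onto the group of admissible classes. For each morphism, finitely many values of $m$ suffice for injectivity.

If $f$ is a regular embedding followed by a smooth morphism, then
\[
 \Ch([f]_K)=\Td(T_f)\cdot[If]_A,
\]
where $[If]_A$ is the virtual orientation of \S\ref{ss.op}.
\end{theorem}

\begin{cor*}
If no geometric stabilizer of $\cX$ contains $\GG_m$, then $\Ch$ is an isomorphism $\opk(\cX\to\cY)_\CC\cong\bigoplus_{m,i}A^i(I_m\cX\to I_m\cY)_\CC$.
\end{cor*}

\subsection*{The operational $K$-ring}
For identity morphisms, the theorem can be stated with rational coefficients and with no power series. To a space $V$ and a diagonalizable group $D$, attach the ring $R(D)\otimes A^*(V)_\QQ$. This is a contravariant functor of the stack $V\times BD$. If a morphism $\psi\colon V'\times BD'\to V\times BD$ pulls $\ee^\lambda$ back to $\ee^{\lambda'}\otimes L$, for a line bundle $L$ on $V'$, then it acts by
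\begin{equation}\label{e.transition}
 \ee^\lambda\otimes b\mapsto\ee^{\lambda'}\otimes\exp(c_1(L))\,\psi^*b .
\end{equation}
(The character $\lambda'$ is constant on each connected component of $V'$.)

\begin{theorem}\label{t.ring}
For every stack $\cY$, there is a natural isomorphism of rings
\[
 \opk(\cY)_\QQ\ \cong\varprojlim_{V\times BD\to\cY}R(D)\otimes A^*(V)_\QQ .
\]
\end{theorem}

\noindent The limit over those terms with $D$ trivial is $\prod_iA^i(\cY)_\QQ$, the target of the usual Chern character.

\subsection*{Completion}
The component $\ch$ of $\Ch$ with $m=1$ is the transformation \eqref{e.agp}, which therefore extends to all groups and all fields.

\begin{theorem}\label{t.completion}
Let $G$ be an affine group scheme of finite type over $k$, and let $\mathfrak a\subseteq R(G)$ be the augmentation ideal. For every equivariant map of spaces $X\to Y$, the transformation $\ch$ induces an isomorphism
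\[
 \varprojlim_n\ \opk_G(X\to Y)_\QQ\big/\mathfrak a^n\opk_G(X\to Y)_\QQ\ \cong\ \prod_iA^i_G(X\to Y)_\QQ,
\]
compatible with restriction to closed subgroups.
\end{theorem}

\begin{remark}
Here it is the operational group itself that is completed. For tori in characteristic zero, this completion is identified with the middle term of \eqref{e.agp} in \cite[Lemma~2.4]{agp}, by an appeal to exactness of completion. The modules in question need not be finitely generated, so we give an independent argument, using flat base change and a bound on degrees of generators.
\end{remark}

\begin{remark}
Twisted Chern characters go back to Baum, Fulton, and Quart \cite{bfq}. For coherent sheaves on Deligne-Mumford stacks, the Corollary corresponds to To\"en's theorem \cite{toen}. Over $\CC$, Edidin and Graham described the completion of $K^G_\circ(X)_\CC$ at each maximal ideal of $R(G)_\CC$ \cite{eg-comp}. Krishna replaced completion by a tensor product for smooth quasi-projective varieties \cite{krishna}, and we follow him in this. The idea of assembling equivariant $K$-theory from the cohomology of all fixed loci comes from topology \cite{bg,dv,rosu}; the corresponding picture for $T$-skeletal varieties is discussed in \cite[\S6]{agp}. Operational $K$-theory for smooth affine groups is developed in \cite{aclp}. Bivariant Chow groups of stacks are studied in \cite{ci}, where projective covers by quotient stacks appear as a hypothesis.
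\end{remark}

\begin{remark}
The transformation \eqref{e.agp} is obtained by conjugating operators with an isomorphism of homology theories. That method is not available for general stacks. In Example~\ref{ex.gerbe} we give a $\GG_m$-gerbe $\cG$ for which no covariant transformation $K_\circ(\cG)_\CC\to\hat A_*(I\cG)_\CC$ is injective. So Theorem~\ref{t.main} fails for nonrepresentable maps, although Theorem~\ref{t.ring} holds for $\cG$. We do not know whether ``affine diagonal'' can be weakened to ``affine stabilizers.''
\end{remark}

\section{Background on operational $K$-theory}

\subsection{Operational theories}\label{ss.op}
An element of $\opk(\cX\to\cY)$ is a family of operators $K_\circ(\cZ)\to K_\circ(\cX\times_\cY\cZ)$ on Grothendieck groups of coherent sheaves, indexed by morphisms $\cZ\to\cY$. The operators must commute with proper pushforward, flat pullback, and refined Gysin maps of regular embeddings. By deformation to the normal cone, as in \cite[Theorem~17.1]{fulton}, the last condition need only be imposed for $\{0\}\subset\AA^1$. For $[X/G]\to[Y/G]$ this is therefore the group $\opk_G(X\to Y)$ of \cite{ap,aclp}, with spaces allowed as test objects. A subscript $\QQ$ or $\CC$ on $\opk$ denotes a tensor product.

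The group $A^i(\cX\to\cY)_\QQ$ consists of analogous families of operators $A_*(V)_\QQ\to A_{*-i}(\cX\times_\cY V)_\QQ$, indexed by maps from spaces $V\to\cY$, and likewise for $\CC$. Such classes pull back along arbitrary maps of stacks. Since equivariant Chow groups are Chow groups of mixed spaces, for quotients one recovers $A^i_G(X\to Y)_\QQ$; see \cite[Proposition~19]{eg-eit} and \cite[Theorem~1.3]{ci}.

We use the following standard properties, in both theories \cite[Chapter~17]{fulton}, \cite[\S4]{ap}, \cite[\S3]{aclp}.
\begin{enumerate}[(a)]
\item Flat morphisms and regular embeddings have orientations $[f]$. Operators commute with multiplication by vector bundles, or by their Chern classes.
\item For $q\colon Y\to Z$ smooth and $G$-equivariant, product with $[q]$ is the \emph{Poincar\'e isomorphism} $\opk_G(X\to Y)\cong\opk_G(X\to Z)$.
\item For a split torus, $\opk_T(X\to\pt)=K_\circ^T(X)$.
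\end{enumerate}

The stack $I_m\cY$ is affine and of finite type over $\cY$, and $I_m$ preserves fiber squares, proper morphisms, and smooth morphisms. A map $V\to I_m\cY$ is the same as a representable map $V\times B\mu_m\to\cY$. Representable maps $V\times BD\to\cY$ are automatically separated, because a monomorphism from a diagonalizable group to an affine group scheme is a closed embedding.

Let $i\colon\cX\to\cY$ be a regular embedding with normal bundle $N$. For $V\to I\cY$, the normal cone of $V\times_\cY\cX$ in $V$ lies in the weight zero part $N_0$. Specializing to this cone and intersecting with the zero section of $N_0$ defines a bivariant class $[Ii]_A$. If $f=q\circ i$ with $q$ smooth, we set $[If]_A=[Ii]_A\cdot[Iq]_A$. This is the virtual class of a fixed locus, as in \cite{gp}.

\subsection{Torus actions}\label{ss.torus}
For a split torus $T$, write $R=\CC[M]$ and $\Lambda=\mathrm{Sym}^*M_\CC$, with augmentation ideals $\mathfrak a$ and $J$. Let $\hat\Lambda$ be the ring of formal power series. The map $\ch_g\colon R\to\hat\Lambda$ identifies $\hat\Lambda$ with the completed local ring of $\TT$ at $g$, so it is flat. For an $R$-module $N$ and a graded $\Lambda$-module $B$, put
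\[
 \tilde N_g=N\otimes_{R,\ch_g}\hat\Lambda,\qquad \tilde B=B\otimes_\Lambda\hat\Lambda,\qquad \hat B=\prod_iB^i .
\]
All three functors are exact. Moreover $B\subseteq\tilde B\subseteq\hat B$, as one sees by writing $B$ as the union of its finitely generated graded submodules. We grade Chow homology by minus the dimension.

When a closed subgroup $H$ is given, a bar refers to the torus $\bar T=T/H$. Thus $\bar M\subseteq M$, $\bar{\mathfrak a}\subseteq\bar R\subseteq R$, and $\bar J\subseteq\bar\Lambda\subseteq\Lambda$. The ring $R$ is free over $\bar R$, and $\mathfrak a_H=\bar{\mathfrak a}R$ is the (radical) ideal of $\HH$.

By Thomason's generic slice theorem \cite[Proposition~4.10]{th-slice}, a reduced $T$-space has a nonempty invariant open subspace $T/H\times C$, where $C$ is affine with trivial action. So every $T$-space has a finite stratification by such pieces. It follows from the localization sequences that $K^T_\circ$ and $A^T_*$ are generated, as modules, by classes of invariant subvarieties.

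We use the following form of \cite[Theorems~3.1 and~4.1]{eg-rr}. There is a map $\tau\colon K^T_\circ(Z)\to\hat A_*^T(Z)_\QQ$, covariant for proper maps, with $\tau(E\otimes\xi)=\ch(E)\tau(\xi)$. It identifies the target with the completion of $K_\circ^T(Z)_\QQ$ at the augmentation ideal. If $Z$ is lci and equivariantly quasi-projective, then $\tau[\OO_Z]=\td(T_Z)\cap[Z]$.

\subsection{Quasi-inverses}\label{ss.quasi}
Suppose the kernel and cokernel of a module map $u$ are killed by $s$. Define $v(y)=sx$, where $x$ is any element with $u(x)=sy$. Then $v$ is a well-defined homomorphism, and $uv$ and $vu$ are multiplication by $s^2$. We call $v$ the \emph{quasi-inverse} of $u$. For fixed $s$, it is natural with respect to commutative squares.

\section{Envelopes}

In this section we compute both operational theories from smooth schemes with torus actions, without resolution of singularities.

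Call a proper morphism $p\colon\cY_0\to\cY$ a \emph{$\QQ$-envelope} if $\cY$ has a finite stratification such that each stratum $\cS$ has a finite cover $\pi\colon\cS'\to\cS$ that lifts to $\cY_0$, with $\pi_*\OO_{\cS'}\cong\OO_\cS^{d}$ for some $d>0$.

\begin{lemma}\label{l.descent}
Let $p$ be a $\QQ$-envelope, let $\cY_1=\cY_0\times_\cY\cY_0$, and let $\cX_i=\cX\times_\cY\cY_i$. The sequences
\begin{gather*}
 K_\circ(\cY_1)_\QQ\to K_\circ(\cY_0)_\QQ\to K_\circ(\cY)_\QQ\to0,\\
 0\to\opk(\cX\to\cY)_\QQ\to\opk(\cX_0\to\cY_0)_\QQ\to\opk(\cX_1\to\cY_1)_\QQ
\end{gather*}
are exact.
\end{lemma}

\begin{proof}
We follow Gillet's method \cite{gillet}, keeping track of denominators. Write $\mathbf G$ for the connective $K$-theory spectrum of coherent sheaves; see \cite{khan} for its functoriality on stacks. For $\cZ\to\cY$, let $\cZ_\bullet$ be the \v Cech nerve of the base change of $p$. Let $F(\cZ)$ be the cofiber of $|\mathbf G(\cZ_\bullet)|\to\mathbf G(\cZ)$.

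Suppose first that $\cZ$ maps to a stratum $\cS$. Flat pullback along $\pi$, followed by pushforward along the lift $\cS'\times_\cS\cZ_n\to\cZ_{n+1}$, defines an operator $h$ on the augmented complex $\mathbf G_q(\cZ_\bullet)\to\mathbf G_q(\cZ)$. Flat base change gives $\partial h+h\partial=\pi_*\pi^*=d$. So the homology of these complexes is killed by $d$. By the spectral sequence of a simplicial spectrum, $d^2$ kills $\pi_0F(\cZ)$ and $\pi_1F(\cZ)$.

By localization, the product $e$ of the numbers $d^2$ over all strata kills $\pi_0F(\cZ)$ and $\pi_1F(\cZ)$ for every $\cZ$. Hence $e$ kills the kernel and cokernel of
\[
 p_*\colon\coker\big(K_\circ(\cZ_1)\to K_\circ(\cZ_0)\big)\to K_\circ(\cZ).
\]
This gives the first sequence, and shows that $p^*c=0$ implies $ec=0$. Let $v$ be the quasi-inverse of $p_*$. If the two pullbacks of $c_0\in\opk(\cX_0\to\cY_0)$ agree, then $c_0$ acts on these cokernels, and $c=p_*c_0v$ is an operational class, by naturality of $v$. When $\cZ$ maps to $\cY_0$ there is a section $\sigma\colon\cZ\to\cZ_0$, and $v=e^2\sigma_*$. Thus $p^*c=e^2c_0$.
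\end{proof}

For rational Chow groups of spaces, the first sequence is exact for every proper surjection, by \cite[Theorem~1.8]{kimura} and its proof. The same then holds for equivariant Chow groups. The last paragraph above gives the second sequence for the rational operational Chow groups of stacks, again for every proper surjection.

The next lemma adapts the usual proof that affine groups are linear.

\begin{lemma}\label{l.chow}
Every stack $\cY$ admits a proper morphism $[Y_0/GL_n]\to\cY$, with $Y_0$ a space, which has sections over the strata of a finite stratification.
\end{lemma}

\begin{proof}
By noetherian induction, it suffices to find, for $\cY$ integral, a proper birational $\pi\colon\cY'\to\cY$ and a separated representable map $\cY'\to BGL_n$. (A common $n$ is obtained by adding trivial bundles.)

Choose a smooth surjection $p\colon U\to\cY$ with $U$ affine. Then $p$ and $\Gamma=U\times_\cY U$ are affine, the sheaf $\cA=p_*\OO_U$ is flat, and $H^0(U,p^*\cA)=\OO(\Gamma)$. Since $\cA$ is the union of its coherent subsheaves, there is a coherent $F\subseteq\cA$ such that $H^0(U,p^*F)$ contains generators $f_1,\dots,f_l$ of the $k$-algebra $\OO(\Gamma)$.

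Let $n$ be the generic rank of $F$. In the Grassmannian of rank $n$ quotients of $F$, let $\cY'$ be the closure of the locus where $F$ is locally free, and let $E$ be the universal quotient. The kernel of $\pi^*F\to E$ is torsion, and $\pi^*\cA$ is flat. So $\pi^*F\to\pi^*\cA$ factors through $E$. On $U'=U\times_\cY\cY'$ we thus have sections $f_i$ of $E$, and a functional $\epsilon\colon E\to\OO$ induced by restriction to the diagonal $U\to\Gamma$.

The diagonal of the map $\cY'\to BGL_n$ classifying $E$ becomes, after a smooth surjective base change,
\[
 \delta\colon U'\times_U\Gamma=U'\times_{\cY'}U'\to\mathrm{Isom}_{U'\times U'}(\mathrm{pr}_1^*E,\mathrm{pr}_2^*E).
\]
The target is separated, and it maps to $U'\times\AA^l$ by $(u_1,u_2,\gamma)\mapsto(u_1,(\epsilon(\gamma f_i))_i)$. The matrix coefficient $\epsilon(\gamma f_i)$ pulls back under $\delta$ to the function $f_i$ on $\Gamma$. So the composite is the closed embedding $U'\times_U\Gamma\subseteq U'\times\Gamma\subseteq U'\times\AA^l$. Hence $\delta$ is a closed embedding, as required.
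\end{proof}

Call a $T$-scheme \emph{standard} if it is equivariantly quasi-projective and each connected component is smooth over a finite extension of $k$. To construct such schemes we alter a rational quotient and finish by toric methods, in the spirit of \cite{adj}.

\begin{lemma}\label{l.alter}
For every integral $T$-space $Y$, there are a connected standard $V$ and a proper equivariant $p\colon V\to Y$ such that, over a nonempty invariant open set, $p$ is finite and $p_*\OO_V$ is equivariantly trivial of positive rank. Hence every $T$-space has a standard $\QQ$-envelope.
\end{lemma}

\begin{proof}
After dividing $T$ by the generic stabilizer, we have an open set $U=T\times C$ in $Y$. Compactify $T\subseteq P=(\PP^1)^r$ and $C\subseteq\bar C$, with $\bar C$ projective, and put $W=P\times\bar C$. The closure $\Gamma$ of $U$ in $Y\times W$ is proper over $Y$, and separated and birational over $W$. By flattening \cite[I, \S5.7]{rg}, there is a nonzero ideal $\cI\subseteq\OO_W$ such that the strict transform of $\Gamma$ over $\mathrm{Bl}_\cI W$ is flat, hence an open subscheme of $\mathrm{Bl}_\cI W$. This ideal need not be invariant.

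Choose $n$ so that $\cI(n,\dots,n)$ is generated by its direct image on $\bar C$. That direct image lies in $\bigoplus_ax^a\OO_{\bar C}$, where the $x^a$ are the monomial sections of $\OO_P(n,\dots,n)$. Let $\cJ_a\subseteq\OO_{\bar C}$ be its projections. They define an invariant ideal $\cJ=\sum x^a\cJ_a$ containing $\cI$.

Blow up the nonzero $\cJ_a$, apply \cite[Theorem~4.1]{dejong} over the algebraic closure, and descend. We get a projective alteration $\bar C'\to\bar C$, smooth over a finite extension $k'$, on which the nonzero $\cJ_a$ are monomials in the components of a strict normal crossings divisor over $k'$. On $P\times\bar C'$, the ideal $\cJ$ is a sum of monomial ideals for the union of this divisor and the toric boundary. It becomes invertible after a sequence of blowups of boundary strata \cite{goward}. The result $W'$ is standard.

Let $W^\circ\subseteq W'$ be the open set on which $\cI$ and $\cJ$ generate the same ideal. We claim that it meets every geometric orbit. At a point $w$, some local section $\sum b_ax^a$ of the direct image has a term that generates the twist of $\cJ$. The value of this section at $tw$ is then a nonzero Laurent polynomial in $t$, which proves the claim.

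Let $V$ be the closure of the generic point in $\Gamma\times_WW'$. Since $W^\circ$ maps to $\mathrm{Bl}_\cI W$, the map $V\to W'$ is an open embedding over $W^\circ$. It is equivariant, and $T\times W^\circ\to W'$ is a smooth surjection, so it is an open embedding everywhere. Thus $V$ is standard, and it is proper over $Y$. After shrinking $C$, the preimage of $U$ is $T\times C'$, with $C'\to C$ finite and free. The last assertion follows by noetherian induction.
\end{proof}

We record two consequences. Let $X\to Y$ be $T$-equivariant. Choose standard $\QQ$-envelopes $Y_0\to Y$ and $Y_1\to Y_0\times_YY_0$, and put $X_i=X\times_YY_i$. Operational groups do not depend on whether a space over $k'$ is regarded as a space over $k$. So Lemma~\ref{l.descent} and the Poincar\'e isomorphisms give exact sequences
\begin{equation}\label{e.kimura}
\begin{gathered}
 0\to\opk_T(X\to Y)_\QQ\to K^T_\circ(X_0)_\QQ\to K^T_\circ(X_1)_\QQ,\\
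 0\to A^*_T(X\to Y)_\QQ\to A^T_*(X_0)_\QQ\to A^T_*(X_1)_\QQ .
\end{gathered}
\end{equation}
The second is graded, after a shift on each component of $Y_i$. In particular, $A_T^*(X\to Y)_\QQ$ is bounded below. For schemes, \eqref{e.kimura} also holds if only schemes are used as test objects, so our rational groups agree with those of \cite{agp}.

Next, let $Z'\subseteq Z$ be a closed invariant subspace. Apply Lemma~\ref{l.alter} to each invariant subvariety of $Z$, first blowing up its intersection with $Z'$ if it is not contained in $Z'$. Induction on dimension gives the following.
\begin{enumerate}[(G)]
\item The $R(T)_\QQ$-module $K_\circ^T(Z)_\QQ$ is generated by classes $p_*[\OO_V]$, with $V$ standard and connected, $p$ proper, and $p^{-1}Z'$ either all of $V$ or a Cartier divisor. If $H$ acts trivially on $Z$, the $V$ may be taken to be standard $\bar T$-schemes.
\end{enumerate}

\section{Localization}

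We need a version of the localization theorems of \cite{th-lef,agp} in which a single denominator suffices. Stratify $X$ and $Y$ by pieces $T/H_i\times C_i$. Let $\Phi\subseteq M$ be a finite set containing generators of the character lattice of each $T/H_i$.

\begin{lemma}\label{l.loc}
Let $H\subseteq T$ be a closed subgroup, and put $X_H=X\times_YY^H$. Some product $s$ of elements $1-\ee^\lambda$, with $\lambda\in\Phi\smallsetminus\bar M$, kills the kernels and cokernels of the restriction and pushforward maps
\[
 \opk_T(X\to Y)\to\opk_T(X_H\to Y^H)\xleftarrow{\ \iota_*\ }\opk_T(X^H\to Y^H).
\]
\end{lemma}

\begin{proof}
For each stratum of $Y$ outside $Y^H$, choose $\lambda_i\in\Phi$ trivial on $H_i$ but not on $H$. The line bundle $\ee^{\lambda_i}$ is trivial on that stratum. By localization sequences, $s_Y=\prod(1-\ee^{\lambda_i})$ kills all equivariant $K$-groups of coherent sheaves of every space over $Y\smallsetminus Y^H$. Therefore, for every $Z\to Y$, it kills the kernel and cokernel of $K_\circ^T(Z\times_YY^H)\to K^T_\circ(Z)$.

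The quasi-inverses form a class $\rho_Y\in\opk_T(Y^H\to Y)$. Send a class $c$ in the middle group to the pushforward of $c\cdot\rho_Y$ to $X$. This inverts the restriction map up to $s_Y^2$, on both sides. Likewise, multiplication on the left by the pullback of $\rho_X$ to $X_H$ inverts $\iota_*$ up to $s_X^2$.
\end{proof}

If $H$ acts trivially on $Z$, decomposing sheaves by the characters of $H$ gives $K^T_\circ(Z)=R(T)\otimes_{R(\bar T)}K_\circ^{\bar T}(Z)$, compatibly with Gysin maps. Apply \eqref{e.kimura}, with standard $\bar T$-schemes $Y_i$. When $H$ acts trivially on $X$ and $Y$, we obtain
\begin{equation}\label{e.trivial}
 \opk_T(X\to Y)_\QQ=R(T)\otimes_{R(\bar T)}\opk_{\bar T}(X\to Y)_\QQ .
\end{equation}

\section{Operational Grothendieck-Verdier-Riemann-Roch}\label{s.local}

In this section and the next, all groups have complex coefficients, and $g\in\TT$ has finite order. For $g=1$, the results of this section hold with rational coefficients, by the same proofs.

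We begin with homology. The smooth case of the following statement is essentially in \cite{krishna}, and the filtration used to prove it is that of Vezzosi and Vistoli \cite{vv}.

\begin{proposition}\label{p.flat}
For every $T$-space $Z$, the map $\tau$ induces an isomorphism $K^T_\circ(Z)\otimes_{R,\ch_1}\hat\Lambda\to\tilde A^T_*(Z)$.
\end{proposition}

\begin{proof}
It suffices to treat rational coefficients and then extend scalars.

\emph{The image lies in $\tilde A^T_*(Z)$.} An equivariant line bundle $L$ is isomorphic to a character $\lambda_i$ on each stratum of a suitable stratification. Then $\prod(c_1(L)-\lambda_i)$ is the zero operator. By the splitting principle, the Chern classes of any equivariant bundle generate a finite $\Lambda$-algebra. So power series in them lie in $\tilde A_T^*$. Since $\tau(p_*[\OO_V])=p_*(\td(T_V)\cap[V])$, the claim follows from (G).

\emph{Surjectivity.} Let $Z'$ be an invariant subvariety and let $p\colon V\to Z'$ be as in the proof of Lemma~\ref{l.alter}, of degree $d$. Over a small invariant open set, $T_V$ is equivariantly trivial, so $\tau(p_*[\OO_V])-d[Z']$ vanishes there. This difference thus comes from $\tilde A^T_*$ of a proper closed subspace of $Z'$. By induction on dimension, $[Z']$ is in the image.

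\emph{Injectivity for standard $Z$.} By the theorem of Edidin and Graham, it suffices to show that $K^T_\circ(Z)\otimes_R\hat\Lambda$ is $J$-adically separated. Let $H$ be maximal among subtori with $F=Z^H$ nonempty, and let $N$ be the normal bundle of $F$. The group $K_\circ^T(F)$ is graded by the character lattice of $H$, which we order. All weights of $N$ are nonzero, so on each component of $F$ the leading term of $\lambda_{-1}(N^\vee)$ is a line bundle, up to sign. Hence $\lambda_{-1}(N^\vee)$ is a nonzerodivisor. By the self-intersection formula, restriction
\[
 K^T_\circ(Z)\to K^T_\circ(F)\oplus K^T_\circ(Z\smallsetminus F)
\]
is injective. By flatness and induction on the number of stabilizers, it remains to treat $F$.

Write $T=H\times T'$. Then $T'$ acts on $F$ with finite stabilizers, so stratifying shows that $K^{T'}_\circ(F)$ is killed by an ideal of finite codimension. Let $W$ be its summand supported at the identity. Then $K^T_\circ(F)\otimes_R\hat\Lambda=W\otimes_\QQ\QQ[[t_1,\dots,t_h]]$, where $h=\dim H$, and the remaining variables act nilpotently. This module embeds in $W[[t_1,\dots,t_h]]$, so it is separated.

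\emph{Injectivity in general.} Take a standard $\QQ$-envelope $Z_0\to Z$, and compare the right exact descent sequences, tensored with $\hat\Lambda$. Our map is bijective for $Z_0$ and surjective for $Z_0\times_ZZ_0$. So it is bijective for $Z$.
\end{proof}

Let $H_g\cong\mu_m$ be the subgroup attached to $g$. Let $\theta_g$ be the automorphism of $K^T_\circ(Z^g)$ that multiplies a sheaf of $H_g$-weight $a$ by $\zeta_m^a$. The elements of $S_{H_g}$ become units under $\ch_g$. By Lemma~\ref{l.loc} and Proposition~\ref{p.flat}, there is an isomorphism
\[
 \tau_g\colon K^T_\circ(Z)\otimes_{R,\ch_g}\hat\Lambda\xrightarrow{\ \sim\ }\tilde A^T_*(Z^g),\qquad \tau_g(\iota_*\xi)=\tau(\theta_g\xi).
\]
It is covariant for proper maps.

\begin{lemma}\label{l.verdier}
Let $i\colon\cX\to\cY$ be a regular embedding with normal bundle $N$, and let $[Z/T]\to\cY$ be a chart. For $\xi\in K^T_\circ(Z)$,
\[
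 \tau_g(i^!\xi)=\Td(N)^{-1}\cdot[Ii]_A(\tau_g\xi).
\]
\end{lemma}

\begin{proof}
By localization, covariance, and (G), we may assume that $Z$ is a connected standard $T/H_g$-scheme, that $\xi=[\OO_Z]$, and that the preimage $Z'$ of $\cX$ is $Z$ or a Cartier divisor. Let $E=N/N_{Z'/Z}$ be the excess bundle. The excess intersection formulas \cite[VII]{sga6}, \cite[Theorem~6.3]{fulton} give
\[
 i^![\OO_Z]=\lambda_{-1}(E^\vee)[\OO_{Z'}],\qquad [Ii]_A([Z])=c_{\mathrm{top}}(E_0)\cap[Z'].
\]
Now $\Ch(\lambda_{-1}E^\vee)=c_{\mathrm{top}}(E_0)\Td(E)^{-1}$, and $\tau[\OO_{Z'}]=\td(N_{Z'/Z})^{-1}\td(T_Z)\cap[Z']$. Since $N_{Z'/Z}$ has weight zero, $\Td(N)=\Td(E)\,\td(N_{Z'/Z})$, and the formula follows.
\end{proof}

A map $h\colon V\to Y$ of standard $T/H_g$-schemes factors equivariantly as a regular embedding in $Y\times P$ followed by the projection, with $P$ open in a projective space. Apply the lemma to the embedding and \cite[Theorem~3.1(d)]{eg-rr} to the projection. For every $T/H_g$-space $X$ over $Y$ and every $\xi\in K^T_\circ(X)$, we get
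\begin{equation}\label{e.verdier}
 \tau_g(h^!\xi)=\td(T_h)\cdot h^!\tau_g(\xi).
\end{equation}

\begin{theorem}\label{t.local}
For $c\in\opk_T(X\to Y)$, there is a unique $\ch_g(c)\in\hat A^*_T(X^g\to Y^g)$ such that
\begin{equation}\label{e.char}
 \ch_g(c)(\tau_g\xi)=\tau_g(c\,\xi)
\end{equation}
for all $Z\to Y$ and $\xi\in K^T_\circ(Z)$. The maps $\ch_g$ form a Grothendieck transformation, and they induce isomorphisms
\[
 \opk_T(X\to Y)\otimes_{R,\ch_g}\hat\Lambda\ \cong\ \tilde A^*_T(X^g\to Y^g).
\]
\end{theorem}

\begin{proof}
Put $H=H_g$. Let $V\to Y^g$ be a $\QQ$-envelope by a standard $\bar T$-scheme. Equation \eqref{e.char} prescribes the value of $\ch_g(c)$ on $\td(T_V)\cap[V]$, hence on $[V]$. So uniqueness follows from \eqref{e.kimura}. Compatibility with the bivariant operations follows from uniqueness and the covariance of $\tau_g$. We prove existence and the isomorphism in three stages.

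First let $X$ and $Y$ be $\bar T$-spaces, with $Y$ standard. By the Poincar\'e isomorphisms and the bijectivity of $\tau_g$, the equation $\gamma(\tau[\OO_Y])=\tau_g(c[\OO_Y])$ defines an isomorphism $c\mapsto\gamma$ between the two modules in the statement. For a standard $\bar T$-scheme $h\colon V\to Y$, formula \eqref{e.verdier} gives
\[
 \tau_g(c[\OO_V])=\tau_g(h^!c[\OO_Y])=\td(T_h)\,h^!\gamma(\tau[\OO_Y])=\gamma(\tau[\OO_V]).
\]
By localization and (G), this implies \eqref{e.char} for all $Z$ and $\xi$.

Next let $X$ and $Y$ be arbitrary $\bar T$-spaces, and take standard $\bar T$-schemes $Y_0$ and $Y_1$ in \eqref{e.kimura}. By uniqueness, the isomorphisms just constructed commute with pullback along both maps $Y_1\to Y_0$. By flatness, they induce an isomorphism of kernels. Equation \eqref{e.char} holds because $K^T_\circ(Z\times_YY_0)\to K^T_\circ(Z)$ is surjective.

In general, Lemma~\ref{l.loc} shows that, after tensoring with $\hat\Lambda$, the equation $c|_{Y^g}=\iota_*c'$ defines an isomorphism $c\mapsto c'$ onto the group for $X^g\to Y^g$. Put $\ch_g(c)=\ch_g(c')$. For $\xi$ pushed forward from $Z^g$, equation \eqref{e.char} reduces to the one for $c'$. By localization, this suffices.
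\end{proof}

\begin{lemma}\label{l.change}
\begin{enumerate}[(a)]
\item If $H$ acts trivially on $X$ and $Y$, then pullback induces $\Lambda\otimes_{\bar\Lambda}A^*_{\bar T}(X\to Y)\cong A^*_T(X\to Y)$. For $g\in\HH$ we have $\ch_g(r\otimes c)=\ch_g(r)\,\ch_1(c)$ under \eqref{e.trivial}.
\item The family $\Ch=(\ch_g)_g$ commutes with pullback along every morphism of stacks $[Y_1/T_1]\to[Y_2/T_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{e.kimura}, the formula reduces to the case of a standard $\bar T$-scheme $Y$. There it says that $\tau$ commutes with passage from $\bar T$ to $T$, which is clear on the generators (G). The graded map in the statement is an isomorphism after tensoring with $\hat\Lambda$, by \eqref{e.trivial} and Theorem~\ref{t.local}. So it is an isomorphism.

(b) The space $Y_1\times_{[Y_2/T_2]}Y_2$ is a $T_2$-torsor over $Y_1$, and a $T_1$-torsor over a $T_2$-space mapping to $Y_2$. Equivariant pullbacks are covered by Theorem~\ref{t.local}. So it suffices to compare a $T_1$-space $Z$ with a $T_1$-equivariant $T_2$-torsor $Z'\to Z$. Here $Z^{g_1}$ is the disjoint union of the spaces $(Z')^{(g_1,g_2)}/T_2$. By \eqref{e.char}, we must show that the components of $\tau_{g_1}$ are the maps $\tau_{(g_1,g_2)}$. By localization and (G), it is enough to check this on $[\OO_V]$, for a connected standard $V$ on which $g_1$ acts trivially. The induced torsor over $V$ is standard, and it is fixed by exactly one $(g_1,g_2)$, the other fixed loci being empty. Its relative tangent bundle is trivial, so both sides are $\td(T_V)\cap[V]$.
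\end{proof}

\section{Degree bounds and gluing}

The modules $A^*_T(X\to Y)$ need not be finitely generated. The following bound is our substitute for the Artin-Rees lemma. Its proof is modeled on the approximation method of Derksen and Sidman \cite{ds}.

\begin{proposition}\label{p.bound}
For $B=A^*_T(X\to Y)$, the local cohomology modules $H^j_J(B)$ vanish in large degrees. Consequently $B$ is generated in bounded degrees, and $H^0_J(B)\cap J^nB=0$ for large $n$.
\end{proposition}

\begin{proof}
Write $\Lambda=\CC[t_1,\dots,t_r]$. Say that a bounded complex $C$ of graded modules has property $(*)$ if some power of $J$ kills $H_J^*(C)$ in all large degrees. This property passes to cones.

We first show that if a module $C$ has $(*)$, then $H^j_J(C)$ vanishes in large degrees for $j\geq1$. For large $n$, the map from $C$ to the cone of $t_1^n$ is injective on $H^*_J$ in large degrees. Repeat with the cone and $t_2$, and so on. In large degrees, $H^j_J(C)$ then embeds in $H^j_J$ of a Koszul complex $K(t_1^{n_1},\dots,t_r^{n_r};C)$. This complex has $J$-torsion cohomology, in cohomological degrees $\leq0$. So its $H^j_J$ is zero for $j\geq1$.

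Now we use induction on $r$. The case $r=0$ follows from \eqref{e.kimura}. Let $H\neq1$ be a subtorus, and put $\bar B=A^*_{\bar T}(X^H\to Y^H)$. By induction and the K\"unneth formula, $H^*_J(\Lambda\otimes_{\bar\Lambda}\bar B)$ vanishes in large degrees. Transport Lemma~\ref{l.loc} to Chow groups by Theorem~\ref{t.local} with $g=1$, and use Lemma~\ref{l.change}(a) and quasi-inverses. We find a product $\sigma_H$ of characters nontrivial on $H$ such that multiplication by $\sigma_H$ on $B$ factors, by homogeneous maps, through $\Lambda\otimes_{\bar\Lambda}\bar B$. So $\sigma_H$ kills $H^*_J(B)$ in large degrees.

The $\sigma_H$ have no common zero $x\neq0$: given $x$, take the subtorus with $\bar M=\{\lambda:\lambda(x)=0\}$. Finitely many of them therefore generate an ideal containing a power of $J$. So $B$ has $(*)$, which settles $j\geq1$.

For $j=0$, sequence \eqref{e.kimura} reduces us to $B=A^T_*(X)$. This module is generated by invariant cycles, so $B=F/K$ with $F$ free on generators of bounded degree. Then $H^*_J(F)$ vanishes in large degrees, and $K$ has $(*)$. The exact sequence $H^0_J(F)\to H_J^0(B)\to H^1_J(K)$ completes the induction.

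Finally, $\CC\otimes^L_\Lambda B=\CC\otimes^L_\Lambda R\Gamma_J(B)$, so $B/JB$ vanishes in large degrees. Since $B$ is bounded below, both remaining assertions follow.
\end{proof}

\begin{theorem}\label{t.glue}
Let $N=\opk_T(X\to Y)$ and $B_g=A^*_T(X^g\to Y^g)$. The map $\Ch\colon N\to\prod_g\hat B_g$ is injective, and finitely many factors suffice for this. A family $(\alpha_g)$ is in the image if and only if, for every closed subgroup $H$, its restriction to $Y^H$ satisfies an equation \eqref{e.adm}.
\end{theorem}

\begin{proof}
For $c\in N$, Lemma~\ref{l.loc} and \eqref{e.trivial} give $s\,c|_{Y^H}=\iota_*\sum r_j\otimes c_j$, a finite sum with $c_j\in\opk_{\bar T}(X^H\to Y^H)$. Apply $\ch_g$ and Lemma~\ref{l.change}(a), and expand each $\ch_1(c_j)$ in homogeneous components. This gives \eqref{e.adm}. We prove the rest in five steps. For a subgroup $H$, write $\bar N=\opk_{\bar T}(X^H\to Y^H)$ and $\bar B=A^*_{\bar T}(X^H\to Y^H)$.

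\smallskip
\emph{Step 1: associated primes and injectivity.} Let $Q$ be an $R$-module and $\pp\in\Ass Q$. We use the following observation.
\begin{enumerate}
\item[$(\dagger)$] If $\pp\supseteq\mathfrak a_H$ and $Q_\pp\cong(R\otimes_{\bar R}\bar Q)_\pp$ for some $\bar R$-module $\bar Q$, then the zero set of $\pp$ is a component of $\HH$. In particular, it contains a point of finite order.
\end{enumerate}
Indeed, $\pp\cap\bar R=\bar{\mathfrak a}$. By flat base change for associated primes \cite[Theorem~23.2]{matsumura}, $\pp$ is associated to the reduced ring $R/\mathfrak a_H$.

Given $\pp\in\Ass N$, let $\bar M$ be generated by the $\lambda\in\Phi$ with $1-\ee^\lambda\in\pp$. The element $s$ of Lemma~\ref{l.loc} is then outside $\pp$, so $(\dagger)$ applies, by \eqref{e.trivial}. There are finitely many such $\bar M$, so $\Ass N$ is finite. Choose a point of finite order on the zero set of each associated prime. The annihilator of a nonzero $c\in N$ lies in one of these primes. So $c$ is nonzero in $\tilde N_g\subseteq\hat B_g$ for one of the chosen $g$.

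\smallskip
\emph{Step 2: truncation.} For a prime $\pp$, let $H(\pp)$ be the subgroup with $\bar M=\{\lambda\in M:1-\ee^\lambda\in\pp\}$. For this subgroup, $S_H$ is disjoint from $\pp$, so $N_\pp\cong(R\otimes_{\bar R}\bar N)_\pp$. Let $\mathcal H=\{H(\pp):\pp\in\Ass N\}$. By Theorem~\ref{t.local} for $\bar T$ and Proposition~\ref{p.bound}, we can fix $n$ such that, for every $H\in\mathcal H$, no nonzero element of $\bar{\mathfrak a}^n\bar N$ is killed by $\bar{\mathfrak a}$. Put
\[
 N^H=\ker\big(N\to S_H^{-1}(N/\mathfrak a_H^nN)\big).
\]
We claim that $\bigcap_{H\in\mathcal H}N^H=0$. Otherwise the intersection contains an element whose annihilator is some $\pp\in\Ass N$. For $H=H(\pp)$, this gives a nonzero element of $\mathfrak a_H^nN_\pp$ killed by $\mathfrak a_H$. Since $R_\pp$ is flat over $\bar R$, this contradicts the choice of $n$.

Each $\ch_g(1-\ee^\lambda)$ is a unit or a unit times $\lambda$, and saturation commutes with flat base change. So the isomorphism $\tilde N_g\cong\tilde B_g$ carries $N^H\otimes_R\hat\Lambda$ onto $\tilde B{}_g^H$, for a graded submodule $B^H_g\subseteq B_g$. This submodule contains $\bar J^nB_g$ if $g\in\HH$, and it equals $B_g$ otherwise.

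\smallskip
\emph{Step 3: approximation.} Let $(\alpha_g)$ satisfy the condition of the theorem. We claim that for each $H\in\mathcal H$ there are $s_H\in S_H$ and $x_H\in N$ with
\begin{equation}\label{e.approx}
 \ch_g(s_H)\,\alpha_g\equiv\ch_g(x_H)\pmod{\hat B{}^H_g}\qquad\text{for all }g.
\end{equation}
Only $g\in\HH$ matter. By Proposition~\ref{p.bound}, all but finitely many $b_j$ in \eqref{e.adm} lie in $\bar J^n\bar B$. By Theorem~\ref{t.local}, $\bar N/\bar{\mathfrak a}^n\bar N\cong\bar B/\bar J^n\bar B$, so each of the others is congruent to some $\ch_1(c_j)$. Put $z=\iota_*\sum r_j\otimes c_j$ and $P_g=A^*_T((X_H)^g\to Y^H)$. Then
\[
 \ch_g(s)\,\alpha_g|_{Y^H}\equiv\ch_g(z)\pmod{\hat{\bar J^nP_g}} .
\]
Let $s'$ be given by Lemma~\ref{l.loc}, and let $v$ be the quasi-inverse of restriction to $Y^H$. Write $\ch_g(s')=\epsilon\sigma$, with $\epsilon$ a unit and $\sigma$ homogeneous. By Theorem~\ref{t.local}, $\sigma$ kills the kernel and cokernel of $B_g\to P_g$. The quasi-inverse $v_g$ is homogeneous, and $\ch_g\circ v=\epsilon^2\,\hat v_g\circ\ch_g$. Applying $\epsilon^2\hat v_g$ to the last congruence gives \eqref{e.approx}, with $s_H=ss'^2$ and $x_H=v(z)$.

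\smallskip
\emph{Step 4: the obstruction module.} Consider
\[
 u\colon N\to E=\bigoplus_{H\in\mathcal H}N/N^H,\qquad u(c)=(s_Hc)_H .
\]
This is injective, by Step 2 and because $s_H$ is a nonzerodivisor on $N/N^H$. Let $Q=\coker u$. We check that $(\dagger)$ applies to every $\pp\in\Ass Q$, with bars referring to $H(\pp)$. The module $N_\pp$ is extended from $\bar R$, and each $1-\ee^\lambda$ either lies in $\bar R$ or is a unit at $\pp$. So each $(N^H)_\pp$ is extended from a submodule of $\bar N$, and each $s_H$ is an element of $\bar R$ times a unit at $\pp$. After rescaling the summands of $E_\pp$, the map $u_\pp$ is extended from $\bar R$, and so is $Q_\pp$. As in Step 1, an element of $Q$ is therefore zero if it vanishes in $\tilde Q_g$ for all $g$ of finite order.

\smallskip
\emph{Step 5: conclusion.} Let $y=(x_H)\in E$, and fix $g$. Write $\ch_g(s_H)=\epsilon_H\sigma_H$, with $\epsilon_H$ a unit and $\sigma_H$ homogeneous. The isomorphisms $\ch_g$ and $(\epsilon_H^{-1}\ch_g)_H$ identify $u\otimes\hat\Lambda$ with $\tilde u_g$, where
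\[
 u_g\colon B_g\to\bigoplus_HB_g/B_g^H,\qquad u_g(b)=(\sigma_Hb)_H .
\]
The map $u_g$ is injective, and it is graded once the summands are shifted. By \eqref{e.approx}, the image of $y$ in the completion of the target is $\hat u_g(\alpha_g)$. So $y$ vanishes in $\hat{\coker u_g}$, which contains $\tilde Q_g$. By Step 4, $y=u(c)$ for some $c\in N$. Then $\hat u_g(\alpha_g-\ch_g(c))=0$, and $\hat u_g$ is injective. Thus $\alpha_g=\ch_g(c)$ for every $g$.
\end{proof}

\section{From tori to stacks}

We now prove the theorems of the Introduction, apart from the Riemann-Roch formula.

Let $L$ be a product of general linear groups, with diagonal torus $T$ and Weyl group $W$. For an $L$-space $Z$, homotopy invariance and the projective bundle theorem give
\[
 K_\circ^L(Z\times L/T)=R(T)\otimes_{R(L)}K^L_\circ(Z),
\]
and $R(T)$ is finite and free over $R(L)$. Together with the Poincar\'e isomorphism for $Y\times L/T\to Y$, this yields
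\begin{equation}\label{e.weyl}
 \opk_T(X\to Y)=\opk_L(X\times L/T\to Y)=R(T)\otimes_{R(L)}\opk_L(X\to Y).
\end{equation}
So with rational coefficients, pullback identifies $\opk_L$ with the $W$-invariants of $\opk_T$. The same argument applies to Chow groups.

For $\cY=[Y/GL_n]$, we have $I\cY=\coprod[Y^g/L_g]$. Here $g$ runs over representatives of the $W$-orbits of elements of finite order. The centralizer $L_g$ is a product of general linear groups, and its Weyl group is the stabilizer of $g$. Hence
\begin{equation}\label{e.weyl2}
 \hat A^*(I\cX\to I\cY)_\CC=\Big(\prod_g\hat A^*_T(X^g\to Y^g)_\CC\Big)^W .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.main}, first part]
Choose $\cY_0=[Y_0/GL_n]\to\cY$ as in Lemma~\ref{l.chow}, and put $\cY_1=\cY_0\times_\cY\cY_0$. Because there are sections over strata, each $I_m\cY_0\to I_m\cY$ is a proper surjection. So both theories satisfy descent along $\cY_0\to\cY$. By \eqref{e.weyl} and \eqref{e.weyl2}, pullback to the single chart $[Y_0/T]$ is injective in both theories.

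We claim that for every $c$ there is a class $\Ch(c)$, necessarily unique, whose pullback to each chart is the family $(\ch_g)$ of the pullback of $c$. Suppose first that $\cY=[Y/GL_n]$. The family for $[Y/T]$ is $W$-invariant by Lemma~\ref{l.change}(b), so it defines $\Ch(c)$ by \eqref{e.weyl2}. Any other chart $\cZ$ is also a quotient $[Z/GL_n]$, with $Z$ over $Y$. Pullback from $\cZ$ to $[Z/T]$ is injective, so the claim for $\cZ$ follows from Lemma~\ref{l.change}(b).

For general $\cY$, the two pullbacks of $\Ch(c|_{\cY_0})$ to $\cY_1$ agree on all charts. So this class descends to $\cY$. For a chart $\cZ\to\cY$, the stack $\cZ\times_\cY\cY_0$ is a chart of $\cY_0$, and pullback to it from $\cZ$ is injective. This proves the claim.

Compatibility with product, pushforward, and pullback can now be checked on charts, where it is Theorem~\ref{t.local}. Injectivity, with finitely many $m$, follows from Theorem~\ref{t.glue} for $[Y_0/T]$. That theorem also shows that $\Ch(c)$ is admissible.

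Conversely, let $\alpha$ be admissible. Apply Definition~\ref{d.adm} to the charts $[Y_0^H/T]$. By Theorem~\ref{t.glue}, the pullback of $\alpha$ to $[Y_0/T]$ is $\Ch(c_0)$ for some $c_0$. Since $\Ch$ is injective, $c_0$ is $W$-invariant, and the resulting class on $\cY_0$ has equal pullbacks to $\cY_1$. It descends to a class $c$ with $\Ch(c)=\alpha$.
\end{proof}

\begin{proof}[Proof of the Corollary]
On every chart, $T$ acts on $X$ with finite stabilizers $H_i$. By \eqref{e.kimura} and stratification, $N$ is killed by a product of the ideals $\mathfrak a_{H_i}$. So $N=\bigoplus_g\tilde N_g$, a finite sum. Each $B_g$ is killed by a power of $J$, so $B_g=\hat B_g$ by Proposition~\ref{p.bound}. By Theorem~\ref{t.local}, $\Ch$ is surjective on every chart, so every class is admissible. Pulling back to $[Y_0/T]$ shows that only finitely many pairs $(m,i)$ contribute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.completion}]
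For a torus, Theorem~\ref{t.local} with rational coefficients gives $N/\mathfrak a^nN\cong B_1/J^nB_1$. By Proposition~\ref{p.bound}, the $J$-adic and degree filtrations of $B_1$ are cofinal, so the limit is $\hat B_1$.

For a closed subgroup $G\subseteq GL_n$, the augmentation ideals of $R(G)$ and $R(GL_n)$ define the same topology on $R(G)$ \cite[\S6]{eg-rr}. Applied to the diagonal torus, this gives the theorem for $GL_n$, by taking $W$-invariants in \eqref{e.weyl}. The general case follows from $[Y/G]=[(GL_n\times^GY)/GL_n]$. Restriction to a subgroup $G'$ is pullback along $[Y/G']\to[Y/G]$, with which $\ch$ commutes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ring}]
Embed $D$ in a torus $T$, so that $V\times BD=[(V\times T/D)/T]$. By \eqref{e.trivial} and Theorem~\ref{t.local} for the trivial torus,
\[
 \opk(V\times BD)_\QQ=R(D)\otimes\opk(V)_\QQ\cong R(D)\otimes A^*(V)_\QQ .
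\]
By Lemma~\ref{l.change}, $\ch_g(r\otimes b)=\ch_g(r)\,b$ in these terms. Since $\Ch$ is injective, multiplicative, and natural, this is an isomorphism of rings under which pullback is given by \eqref{e.transition}.

It remains to show that $\opk(\cY)_\QQ\to\varprojlim\opk(V\times BD)_\QQ$ is bijective. This map is a retract of the one with complex coefficients, so we treat the latter. Every map $V\to I_m\cY$ factors canonically through $I_m(V\times B\mu_m)$, for a morphism $V\times B\mu_m\to\cY$. It follows that $\hat A^*(I\cY)_\CC=\varprojlim\hat A^*(I(V\times BD))_\CC$. So our limit is the group of $\alpha\in\hat A^*(I\cY)_\CC$ whose pullback to each $V\times BD$ is in the image of $\Ch$. By Theorem~\ref{t.main}, it suffices to show that such an $\alpha$ is admissible.

Let $[Y/T]$ be a chart, with $H$ acting trivially on $Y$. Write $T=T_0\times T'$, where $T_0$ is the largest subtorus of $H$. Let $\Lambda_0\subseteq\Lambda$ be generated by the characters of $T_0$. The map $T'\to\bar T$ is an isogeny, so Lemma~\ref{l.change}(a) gives
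\[
 A^*_T(Y)_\CC=\Lambda_0\otimes A^*_{\bar T}(Y)_\CC,\qquad A^*_{\bar T}(Y)_\CC=A^*_{T'}(Y)_\CC .
\]
Fix $i$. By \eqref{e.kimura}, $A^i_{T'}(Y)_\CC=A^i(V)_\CC$ for a sufficiently large mixed space $V=Y\times^{T'}U$. Multiplication $T'\times H\to T$ induces a morphism $V\times BH\to[Y/T]$. Its pullback on Chow rings is the evident map to $\Lambda_0\otimes A^*(V)_\CC$.

Decompose each $\lambda\in M$ as $\lambda_0+\bar\lambda$, with $\lambda_0\in\Lambda_0$ and $\bar\lambda\in\bar M_\QQ$. The pullback of $\alpha$ to $V\times BH$ comes from $R(H)\otimes A^*(V)_\CC$. So for $g\in\HH$, the part of $\alpha_g$ of degree $i$ in the second tensor factor is a finite sum
\[
 \sum_\lambda\lambda(g)\exp(\lambda_0)\,b_\lambda=\sum_\lambda\ch_g(\ee^\lambda)\cdot\exp(-\bar\lambda)\,b_\lambda,
\]
with $b_\lambda\in A^i_{\bar T}(Y)_\CC$ independent of $g$. The components of $\exp(-\bar\lambda)b_\lambda$ are $\bar T$-equivariant classes of degree at least $i$. Summing over $i$ gives \eqref{e.adm}, with $s=1$.
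\end{proof}

\section{Todd classes and a nonrepresentable example}

\begin{proof}[Proof of the Riemann-Roch formula in Theorem~\ref{t.main}]
Since $\Ch$ respects products and $\Td$ is multiplicative, we may treat the two factors of $f$ separately, and we may check the formula on charts. For a regular embedding, it follows from Lemma~\ref{l.verdier} and the uniqueness in Theorem~\ref{t.local}.

Let $q\colon X\to Y$ be smooth and $T$-equivariant. Then $q^g$ is smooth, so the Poincar\'e isomorphism gives $\ch_g([q])=u\cdot[q^g]$ for some $u\in\hat A^*_T(X^g)_\CC$. The diagonal $\delta\colon X\to X\times_YX$ is a regular embedding with normal bundle $T_q$. Its restriction $\delta^g$ is regular with normal bundle $(T_q)_0$, so its virtual orientation is the usual one. Apply $\ch_g$ to the identity $[\delta]\cdot q^*[q]=1$. Since $u$ commutes with Gysin maps, the case of regular embeddings gives $\Td(T_q)^{-1}u=1$.
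\end{proof}

For the map from a stack to a point, an analogue of Theorem~\ref{t.main} would embed $K_\circ(\cX)_\CC$ in the product $\hat A_*(I\cX)_\CC$ of Kresch's Chow groups \cite{kresch}. This is impossible in general.

\begin{example}\label{ex.gerbe}
Let $P=\PP^1\times B\GG_m$, and let $L$ be the tautological line bundle on the second factor. Let $\sigma$ be the automorphism of $P$ over $\PP^1$ with $\sigma^*L=L\otimes\OO(1)$. Let $C'$ be the infinite chain of projective lines covering a nodal cubic $C$. Put $\cG=(C'\times P)/\ZZ$, where the generator acts by translation and by $\sigma$. This is a $\GG_m$-gerbe over $C\times\PP^1$, so it has affine diagonal.

Let $j\colon P\to\cG$ be the fiber over the node, and let $x\cong B\GG_m$ be the fiber of $P$ over a rational point of $\PP^1$. Taking the Euler characteristic of the weight zero part of a sheaf defines a homomorphism $K_\circ(\cG)\to\ZZ$. It sends $[\OO_x]$ to $1$, so $[\OO_x]$ is nonzero in $K_\circ(\cG)_\CC$.

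On the other hand, $A^*(P)=\ZZ[t,h]/(h^2)$, with $t=c_1(L)$ and $\sigma^*t=t+h$. The normalization of $\cG$ is $\PP^1\times P$. Its fibers over $0$ and $\infty$ are rationally equivalent and are glued by $\sigma$. So $j_*$ kills
\[
 \sigma^*t^{n+1}-t^{n+1}=(n+1)\,h\,t^n
\]
for all $n\geq0$. Thus pushforward $A_*(x)_\QQ\to A_*(\cG)_\QQ$ is zero. The inclusion $Ix\to I\cG$ is a disjoint union of copies of $x\to\cG$. Every transformation $K_\circ(-)\to\hat A_*(I-)_\CC$ that commutes with pushforward along closed embeddings therefore kills $[\OO_x]$.
\end{example}

\end{document}
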